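\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{Ass}{Assumption}
\allowdisplaybreaks

\begin{document}
\title[Philipp's theorem for small gaps]{On Philipp's Discrepancy Theorem for Sequences with Small Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_N$ be the discrepancy of $n_1x,\ldots,n_Nx$ modulo one. Philipp proved that $ND_N=O(\sqrt{N\log\log N})$ almost everywhere if $n_{k+1}/n_k\ge q>1$, and Berkes and Philipp showed that no weaker gap condition suffices. We determine the bound that takes its place. Under the Erd\H os gap condition $n_{k+1}/n_k\ge 1+ck^{-\alpha}$ with $0<\alpha<1/2$, and with no arithmetic assumption,
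\[
\limsup_{N\to\infty}\frac{ND_N}{\sqrt N(\log\log N)^{3/2}}\le\frac{e^\gamma}{\pi}\qquad\text{a.e.},
\]
and the constant is attained. We prove the analogous sharp bound for larger gaps. We also show that the optimal constant in Philipp's theorem is asymptotic to $\frac{e^\gamma}{\sqrt2\pi}\log\log\frac1{q-1}$ as $q\to1$, where earlier upper bounds were of order $(q-1)^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The dilates of a rapidly growing integer sequence are a basic example of a deterministic system that imitates independent random variables. For an increasing sequence $(n_k)_{k\in\N}$ of positive integers and $x\in\T=\R/\Z$, the imitation can be measured by the discrepancy
\[
D_N(x)=\sup_{0\le s<t\le1}\Big|\frac1N\#\{k\le N:\{n_kx\}\in[s,t)\}-(t-s)\Big|,
\]
or by the star discrepancy $D_N^*\le D_N$, in which $s=0$. Erd\H os and G\'al conjectured that a law of the iterated logarithm (LIL) holds for $D_N$ under the Hadamard gap condition
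\begin{equation}\label{eq:had}
n_{k+1}/n_k\ge q>1,\qquad k\in\N.
\end{equation}
This was confirmed in 1975 by Philipp~\cite{Ph}, who showed that
\begin{equation}\label{eq:philipp}
\limsup_{N\to\infty}\frac{ND_N(x)}{\sqrt{2N\log\log N}}\le C(q)\qquad\text{a.e.}
\end{equation}
Throughout, $C(q)$ denotes the \emph{smallest} constant for which \eqref{eq:philipp} holds for all sequences satisfying \eqref{eq:had}. For independent uniform points the limsup equals $1/2$.

Philipp's theorem left two questions open. The first is the size of $C(q)$. His own bound is of order $(q-1)^{-1}$ as $q\to1$. After an improvement for large $q$ by Aistleitner~\cite{A}, Fukuyama and Mitsuhata~\cite{FM} obtained
\begin{equation}\label{eq:FM}
C(q)\le\Big(\frac14+\frac1{\sqrt3\,(q-1)}\Big)^{1/2},
\end{equation}
which is the best general bound known to us. Aistleitner, Fukuyama and Furuya~\cite{AFF} bounded the limsup by $\frac12\sqrt{(q+1)/(q-1)}$ for sequences that satisfy an additional Diophantine condition. By a theorem of Fukuyama~\cite{Fu}, this is the exact value for $n_k=q^k$ when $q\ge3$ is an odd integer. Both bounds grow like $(q-1)^{-1/2}$ as $q\to1$.

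The second question is what remains of \eqref{eq:philipp} under the weaker condition
\begin{equation}\label{eq:gap}
n_{k+1}/n_k\ge1+\eps_k,\qquad k\in\N,
\end{equation}
where $\eps_k\to0$. For $\eps_k=ck^{-\alpha}$ with $\alpha<1/2$, the sums $\sum_{k\le N}\cos(2\pi n_kx)$ still satisfy the central limit theorem (Erd\H os~\cite{Er}) and the LIL (Takahashi~\cite{Ta}). The discrepancy behaves differently. Berkes and Philipp~\cite{BP} showed that the limsup in \eqref{eq:philipp} can be infinite, however slowly $\eps_k$ tends to zero. The LIL can be recovered by restricting the number of solutions of certain Diophantine equations; see \cite{BPT} and the survey \cite{ABT}. Under \eqref{eq:gap} alone, we know of no upper bound better than those valid for all increasing sequences, such as Baker's estimate $ND_N\ll\sqrt N(\log N)^{3/2+\eps}$ from \cite{Ba}. By \cite{BP}, any bound of that generality loses a factor of at least $\sqrt{\log N}$.

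In this article we answer the first question asymptotically as $q\to1$ and exactly for odd integers $q$. We answer the second, including the constant, for regular gaps with $\eps_k\gg k^{-\alpha}$, $\alpha<1/2$. Our starting point is the method by which Fr\"uhwirth and Hauke-Treuer~\cite{FH} proved central limit theorems for weighted lacunary sums. They separate blocks that carry the mass by long buffer blocks that carry almost none, pass to a martingale, and read off its conditional variance from the equations $jn_k-j'n_l=c$. In \cite{FH} these equations are assumed to have few solutions. We allow them any number, and use the buffers to reduce the worst case to an extremal problem that can be solved.

\subsection{Main Results}
We consider the following gaps.

\begin{Ass}\label{ass}
The sequence $(\eps_k)_{k\in\N}\subseteq(0,1]$ is non-increasing and tends to zero. Moreover, $\eps_k\gg k^{-\alpha}$ for some $\alpha<1/2$, and $\log\log(1/\eps_{2k})\sim\log\log(1/\eps_k)$.
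\end{Ass}

The last requirement is a mild regularity condition. It holds for $k^{-\alpha}$, $1/\log k$, $1/\log\log k$, and so on. We write $\gamma$ for Euler's constant.

\begin{thm}\label{thm:small}
Let $(\eps_k)_{k\in\N}$ satisfy Assumption~\ref{ass}.
\begin{itemize}
\item[(i)] Every sequence of positive integers with \eqref{eq:gap} satisfies
\begin{equation}\label{eq:main}
\limsup_{N\to\infty}\frac{ND_N(x)}{\sqrt{N\log\log N}\,\log\log(1/\eps_N)}\le\frac{e^\gamma}{\pi}\qquad\text{a.e.}
\end{equation}
\item[(ii)] There is a sequence with \eqref{eq:gap} for which equality holds a.e.\ in \eqref{eq:main}, both for $D_N$ and for $D_N^*$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:had}
The optimal constant in Philipp's theorem has the following properties.
\begin{itemize}
\item[(i)] As $q\to1$,
\[
C(q)=\frac{e^\gamma}{\sqrt2\,\pi}\log\log\frac1{q-1}+O\Big(\Big(\log\log\log\frac1{q-1}\Big)^2\Big).
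\]
\item[(ii)] For every $q>1$ we have $C(q)\le\frac12\sqrt{\frac{q+1}{q-1}}$, with equality if $q\ge3$ is an odd integer.
\end{itemize}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Theorem~\ref{thm:had}(ii) improves \eqref{eq:FM} for every $q$, and shows that the bound of \cite{AFF} needs no Diophantine condition.
\item The main contribution lies in the upper bounds. Lower bounds built from sets with large sums of greatest common divisors (GCD sums) go back to G\'al~\cite{Ga} and, for the discrepancy, to Berkes and Philipp~\cite{BP}. On that side we claim only the constant.
\item Theorem~\ref{thm:small}(i) is false for $\eps_k=ck^{-\alpha}$ with $\alpha>1/2$ and small $c$; see Remark~\ref{rem:half}. We do not decide the case $\alpha=1/2$.
\end{enumerate}
\end{rem}

For the Erd\H os gap condition the result takes the following form.

\begin{cor}
Let $0<\alpha<1/2$ and $0<c\le1$. If $n_{k+1}/n_k\ge1+ck^{-\alpha}$ for all $k$, then
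\[
\limsup_{N\to\infty}\frac{ND_N(x)}{\sqrt N(\log\log N)^{3/2}}\le\frac{e^\gamma}{\pi}\qquad\text{a.e.},
\]
and for each $\alpha$ and $c$ some such sequence gives equality.
\end{cor}
\begin{proof}
For $\eps_k=ck^{-\alpha}$ we have $\log\log(1/\eps_N)\sim\log\log N$, so Theorem~\ref{thm:small} applies.
\end{proof}

\subsection{Notation}
We write $\PP$ for Lebesgue measure on $\T$, $\|t\|$ for the distance from $t\in\R$ to $\Z$, and
\[
e(t)=e^{2\pi it},\qquad e_j(t)=e(jt),\qquad \phi(N)=\sqrt{2N\log\log N},\qquad c_0=\frac{e^\gamma}{\sqrt2\,\pi}.
\]
Let $S_n(f)=\sum_{k\le n}f(n_kx)$ and $\psi(z)=\{z\}-\frac12$. The function $I_{s,t}=\psi(\cdot-t)-\psi(\cdot-s)$ is the centred indicator of the arc from $s$ to $t$, which has length $\{t-s\}$. Thus
\[
nD_n=\sup_{s,t\in\R}S_n(I_{s,t}),\qquad \widehat{I_{s,t}}(j)=\frac{e(-js)-e(-jt)}{2\pi ij}\quad(j\neq0).
\]
The Fej\'er kernel $K_J$ is given by $\widehat{K_J}(j)=(1-|j|/J)_+$. For $r=u/u'\in\Q_{>0}$ in lowest terms we put $\langle r\rangle=uu'$, and call $\max\{u,u'\}$ the height of $r$. The letter $p$ denotes a prime. We call $r$ \emph{$y$-smooth} if no prime $p>y$ divides $\langle r\rangle$. Finally, $L_0$ is a sufficiently large absolute constant.

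\section{Proofs}

\subsection{Heuristic ideas and novelties of the proof}
Martingale approximation of lacunary sums goes back to Berkes~\cite{Be} and to Philipp and Stout~\cite{PS}. We use it in the form of \cite{AB,FH}. Given the past, the variance of a block comes from the pairs $k,l$ for which $n_k/n_l$ is very close to a fraction $u/u'$. By a formula of Fukuyama~\cite{Fu}, such a pair contributes most when the relation is exact and the arc starts at $0$. If all relations were exact, we would face a GCD sum twisted by the length of the arc. We evaluate its maximum asymptotically with the random Euler products of \cite{ABS,LR}.

Two obstacles remain. First, a block contains a power of $N$ terms, and approximate relations need not be consistent along long cycles. Here we use the principle from \cite{FH} that a buffer may be long as long as its mass is negligible. Our buffers are far longer than near-independence requires, which makes all cycles of length $O(\log^2N)$ consistent. A trace inequality shows that longer cycles do not matter.

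Second, under the Erd\H os gap condition the largest possible variance stays of maximal order down to arcs of length $(\log N)^{-O(1)}$. A union bound over these arcs would spoil the constant. Instead we dominate the supremum over all arcs by a single scalar martingale, using Zinkevich's inequality for projected gradient steps~\cite{Zi}. The use of such inequalities for martingale tails was developed by Rakhlin and Sridharan~\cite{RS}.

\subsection{Prerequisites}

\begin{prop}[Freedman~\cite{Fr}]\label{prop:freedman}
Let $(Z_m)$ be real martingale differences with $|Z_m|\le K$ and $\sum_m\E[Z_m^2\mid\F_{m-1}]\le v$. Then for $t>0$,
\[
\PP\Big[\max_M\sum_{m\le M}Z_m\ge t\Big]\le\exp\Big(-\frac{t^2}{2(v+Kt)}\Big).
\]
\end{prop}

We also use three classical facts.
\begin{itemize}
\item The Rademacher--Menshov inequality: the maximal partial sum of $n$ orthonormal functions has $L^2$-norm $O(\sqrt n\log 2n)$.
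\item Kolmogorov's LIL: let $\xi_\nu$ be independent and centred, let $V_\nu=\sum_{\mu\le\nu}\E\xi_\mu^2\to\infty$, and suppose $\|\xi_\nu\|_\infty=o(\sqrt{V_\nu/\log\log V_\nu})$. Then $\limsup_\nu\sum_{\mu\le\nu}\xi_\mu/\phi(V_\nu)=1$ a.s.
\item Mertens' estimates: for large $y$ and $\sigma\ge1-2/\log y$,
\begin{equation}\label{eq:mertens}
\prod_{p\le y}(1-p^{-1})^{-1}=e^\gamma\log y+O(1),\qquad\prod_{p\le y}(1-p^{-\sigma})^{-1}\ll\log y.
\end{equation}
\end{itemize}

The next lemma is a standard smoothing inequality.

\begin{lem}\label{lem:smooth}
If $n\le N\le d$ and $N\ge8$, then
\[
(1-N^{-1/3})\,nD_n\le\sup_{s,t}S_n(I_{s,t}*K_d)+2N^{1/3}.
\]
\end{lem}
\begin{proof}
Let $h=N^{-2/3}$. Since $\psi(z-w)\ge\psi(z)-w$ for $w\ge0$, we have
\[
S_n(I_{s-h+v,\,t+h+v})\ge S_n(I_{s,t})-2Nh\qquad\text{for }|v|\le h.
\]
For all other $v$ the left-hand side is at least $-nD_n$. Integrate against $K_d(v)$, whose mass on $h<|v|\le1/2$ is at most $1/(2dh)\le\frac12N^{-1/3}$. Then take the supremum over $s,t$.
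\end{proof}

For $\delta\in[0,1)$ and coprime $u,u'\in\N$ we define
\[
\kappa_\delta(u/u')=\frac{\min(\{u\delta\},\{u'\delta\})-\{u\delta\}\{u'\delta\}}{uu'},\qquad\text{so that}\qquad0\le\kappa_\delta(r)\le\frac1{4\langle r\rangle}.
\]
The following computation is essentially contained in \cite{Fu}.

\begin{lem}\label{lem:cov}
Let $u,u'\in\N$ be coprime and $s,s'\in\R$. Then
\[
\int_0^1I_{s,s+\delta}(uv)\,I_{s',s'+\delta}(u'v)\,\mathrm dv\le\kappa_\delta(u/u'),
\]
with equality if $s=s'=0$.
\end{lem}
\begin{proof}
For real $f,g\in L^2(\T)$ with mean zero, Parseval's identity gives
\begin{equation}\label{eq:pars}
\int_0^1f(uv)g(u'v)\,\mathrm dv=\sum_{h\ne0}\hat f(hu')\overline{\hat g(hu)}.
\end{equation}
Since $\widehat{I_{s,t}}(hu)=u^{-1}\widehat{I_{us,ut}}(h)$, the integral in the lemma equals
\[
\frac1{uu'}\int_\T I_{u's,\,u's+u'\delta}\;I_{us',\,us'+u\delta}.
\]
The last integral is the covariance of the indicators of two arcs of lengths $\{u'\delta\}$ and $\{u\delta\}$. It is largest when one arc contains the other, as happens for $s=s'=0$.
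\end{proof}

\subsection{The extremal problem for exact relations}
A \emph{kernel} is a function $\kappa:\Q_{>0}\to[0,\infty)$ with $\kappa(r)=\kappa(1/r)$. For $q>1$, let $\|\kappa\|_q$ be the supremum of the spectral norms of the matrices $(\kappa(a_k/a_l))_{k,l}$, taken over all finite sequences in $\Q_{>0}$ with $a_{k+1}/a_k\ge q$. Put
\[
\Gamma(q)=\sup_{0\le\delta<1}\|\kappa_\delta\|_q^{1/2}.
\]
This function is non-increasing. We have $\kappa_{1/2}(1)=1/4$ and $\langle a_k/a_l\rangle\ge q^{|k-l|}$, so estimating the norm by row sums gives
\begin{equation}\label{eq:rows}
\frac12\le\Gamma(q)\le\frac12\sqrt{\frac{q+1}{q-1}}.
\end{equation}
For $q$ near $1$ we need an exponential sum estimate. Bounds of this kind are known from the study of large character sums \cite{GS,BGGK}. We include a proof.

\begin{lem}\label{lem:friable}
For large $y$, uniformly in $\delta\in\R$,
\[
\Big|\sum_{j\ y\text{-smooth}}\frac{1-e(j\delta)}j\Big|\le e^\gamma\log y+O\big((\log\log y)^2\big).
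\]
\end{lem}
\begin{proof}
We may assume $0<\delta\le1/2$. Put $Z=1/\delta$ and $X=y^{\log\log y}$. The terms $j\le Z$ contribute $O(1)$. So do the terms $j>X$, since by \eqref{eq:mertens} their reciprocals sum to at most
\[
X^{-1/\log y}\prod_{p\le y}(1-p^{-1+1/\log y})^{-1}\ll1.
\]
The sum of $1/j$ over the remaining $j$ is at most $e^\gamma\log y+O(1)$. It therefore suffices to prove
\begin{equation}\label{eq:sieve}
\sum_{\substack{Z<j\le X\\ j\ y\text{-smooth}}}\frac{e(j\delta)}j=\sum_b\frac{\mu(b)}b\sum_{Z/b<k\le X/b}\frac{e(kb\delta)}k\ll(\log\log y)^2.
\end{equation}
Here $b\le X$ runs over the squarefree integers with no prime factor $\le y$, and $\sum_b1/b\ll\log\log y$.

The inner sum is always $O(\log X)$. For $b\le Z/2$ we have $\|b\delta\|=b/Z$, so it is $O(1)$ by partial summation. Let $\zeta=(\log y)^{-5}$. If $\|b\delta\|>\zeta$, the inner sum is $O(\log(1/\zeta))=O(\log\log y)$. These two types of $b$ are acceptable for \eqref{eq:sieve}.

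It remains to count the $b\in(D,2D]$ with $\|b\delta\|\le\zeta$, where $D\ge Z/2$. Choose a reduced fraction $a/s$ with $s\le8D$ and $|\delta-a/s|\le1/(8Ds)$. Then $s>1$, because $\delta>1/(8D)$. Each $b$ in question satisfies $\|ba/s\|\le\zeta+1/(4s)$. If $s\le1/(2\zeta)$, this forces $s\mid b$, which is impossible as $1<s<y$. If $s>1/(2\zeta)$, then $b$ lies in one of $O(\zeta s)$ residue classes modulo $s$, which leaves $O(\zeta D)$ values. Summing over $O(\log X)$ dyadic ranges, these $b$ contribute $O(\zeta\log^2X)=O(1)$.
\end{proof}

\begin{prop}\label{prop:gcd}
Let $L\ge L_0$, $\ell=\log\log L$, $\eta=1/\ell$ and $\kappa^*(r)=\langle r\rangle^{\eta-1}$. Then
\[
\Gamma(1+1/L)\le c_0\ell+O(\log^2\ell)\qquad\text{and}\qquad\|\kappa^*\|_{1+1/L}\ll\ell^2.
\]
\end{prop}
\begin{proof}
Let $(\kappa,\sigma)$ be $(\kappa_\delta,1)$ or $(\kappa^*,1-\eta)$. In both cases $\kappa(r)\le\langle r\rangle^{-\sigma}$ and $\sigma\ge3/4$. Let $a_{k+1}/a_k\ge1+1/L$, and put $H=\lceil L^2\rceil$ and $y=\ell\log L$.

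\emph{Step 1: reduction to $H$ numbers.} There are $H$ ways to cut the indices into runs of $H$ consecutive integers. The matrix with entries $(1-|k-l|/H)_+\,\kappa(a_k/a_l)$ is the average of the $H$ corresponding block diagonal parts of $(\kappa(a_k/a_l))$. The difference from the full matrix has row sums at most
\[
\frac2H\sum_{h\ge1}h(1+1/L)^{-h/2}\ll1.
\]
Up to an additive $O(1)$, it is thus enough to bound $\sum_{a,a'\in\A}w_aw_{a'}\kappa(a/a')$, where $\A\subset\Q_{>0}$, $\#\A\le H$, $w_a\ge0$ and $\sum w_a^2=1$.

\emph{Step 2: ratios that are not $y$-smooth.} Let $X(p)$ be independent and uniform on the unit circle, and extend $X$ multiplicatively to $\Q_{>0}$. Put
\[
F=\sum_{a\in\A}w_aX(a),\qquad P_p=\sum_{i\in\Z}p^{-\sigma|i|}X(p)^i=\frac{1-p^{-2\sigma}}{|1-p^{-\sigma}X(p)|^2}.
\]
Let $P'$ be the product of the $P_p$ with $p\le y$. Let $P''$ be the product over the finitely many $p>y$ that occur in elements of $\A$. By orthogonality, the pairs for which $a/a'$ is not $y$-smooth contribute at most $\E[P'(P''-1)|F|^2]$. By \eqref{eq:mertens}, $0\le P'\ll\ell^2$.

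We have $\log P_p=2p^{-\sigma}\operatorname{Re}X(p)+O(p^{-2\sigma})$ and $\sum_{p>y}p^{-2\sigma}\ll1/(y\ell)$. Independence therefore gives $\E[(P'')^y]\le\exp(O(y/\ell))$. Moreover, $\E|F|^2=1$ and $|F|^2\le H$. H\"older's inequality with exponents $y$ and $y/(y-1)$ yields
\[
\E\big[\max\{P'',1\}\,|F|^2\big]\le\big(1+\E[(P'')^y]\big)^{1/y}H^{1/y}\le1+O(1/\ell).
\]
Hence $\E[(P''-1)_+|F|^2]\ll1/\ell$, and these pairs contribute $O(\ell)$.

\emph{Step 3: $y$-smooth ratios.} By the row sum bound, the other pairs contribute at most $\sum_{r\ y\text{-smooth}}\kappa(r)$. For $\kappa^*$ this is $O(\ell^2)$ by \eqref{eq:mertens}. For $\kappa_\delta$, Lemma~\ref{lem:cov} and \eqref{eq:pars} give
\[
\kappa_\delta(u/u')=2\operatorname{Re}\sum_{h\ge1}\widehat{I_{0,\delta}}(hu')\overline{\widehat{I_{0,\delta}}(hu)}.
\]
Sum this over coprime $y$-smooth $u,u'$. The $h$ that are not $y$-smooth exceed $y$ and contribute $O(\ell^2/y)=O(1)$. For the other $h$, the pair $(hu',hu)$ runs once through all pairs of $y$-smooth integers. Thus
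\[
\sum_{r\ y\text{-smooth}}\kappa_\delta(r)=\frac1{2\pi^2}\Big|\sum_{j\ y\text{-smooth}}\frac{1-e(j\delta)}j\Big|^2+O(1).
\]
Since $\log y=\ell+\log\ell$, Lemma~\ref{lem:friable} completes the proof.
\end{proof}

\subsection{Construction of the filtration and the martingale differences}
In this subsection and the next we fix $\alpha\in(0,1/2)$. We let $N$ be large and $q\ge1+N^{-\alpha}$, and assume $n_{k+1}/n_k\ge q$ for $k<N$. All estimates are uniform in $q$ and in the sequence. We set
\begin{gather*}
q'=qe^{-1/N},\qquad L=L_0+\frac2{q-1},\qquad\ell=\log\log L,\qquad\eta=1/\ell,\\
\theta=\exp(-\log^4N),\qquad B=\lceil N^{\alpha/2+1/4}\rceil,\qquad b=\lceil N^\alpha\log^5N\rceil.
\end{gather*}
Then $q'\ge1+1/L$ and $\ell\ll\log\log N$. Both $b/B$ and $B/\sqrt N$ are bounded by negative powers of $N$. Let $d=2^{i_1}$ be the power of two with $N\le d<2N$.

We cut $\{1,\ldots,N\}$ into consecutive intervals
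\[
\Delta_1'<\Delta_1<\Delta_2'<\Delta_2<\ldots<\Delta_{M_0}'<\Delta_{M_0},\qquad\#\Delta_m'=b,\quad\#\Delta_m=B,
\]
and a remainder of fewer than $B+b$ indices. The $\Delta_m'$ are the buffers. Let $\underline n_m$ and $\overline n_m$ be the smallest and largest $n_k$ with $k\in\Delta_m$. Define $s_m\in\N$ by $\overline n_m/\theta\le2^{s_m}<2\overline n_m/\theta$, and put $s_0=0$. Let $\F_m$ be generated by the dyadic intervals of length $2^{-s_m}$, and write $\E_m=\E[\,\cdot\mid\F_m]$.

Since $q^b\ge2\theta^{-3}$, we have $2^{s_{m-1}}\le\theta^2\underline n_m$. In particular, $(\F_m)$ is a filtration. Integrating over its atoms gives, for $w\in\Z$,
\begin{equation}\label{eq:cond}
|\E_{m-1}e_w|\le\theta\quad\text{if }|w|\ge\theta\underline n_m,\qquad|e_w-\E_me_w|\le2\pi d\theta\quad\text{if }|w|\le d\,\overline n_m.
\end{equation}
We define
\[
T_m(f)=\sum_{k\in\Delta_m}f(n_kx),\qquad Y_m(f)=\E_mT_m(f)-\E_{m-1}T_m(f).
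\]
The $Y_m(f)$ are martingale differences, linear in $f$, and $\E_{m-1}|Y_m(f)|^2\le\E_{m-1}|T_m(f)|^2$. Call $f$ \emph{admissible} if it is a real trigonometric polynomial of degree less than $d$, with mean zero and $\|f\|_\infty\le1$. For such $f$, \eqref{eq:cond} implies
\begin{equation}\label{eq:approx}
|Y_m(f)|\le2B,\qquad\|T_m(f)-Y_m(f)\|_\infty\ll Bd^2\theta\ll N^{-2}.
\end{equation}
For $j\ne0$ and distinct $k,l\in\Delta_m$ we have $|j(n_k-n_l)|\ge\theta\underline n_m$. Hence
\begin{equation}\label{eq:single}
\E_{m-1}|Y_m(e_j)|^2\le B+B^2\theta\le2B.
\end{equation}
The following lemma takes the place of the Diophantine assumptions in \cite{AB,FH}.

\begin{lem}\label{lem:var}
Let $f$ be admissible, and let $\kappa$ be a kernel such that
\begin{equation}\label{eq:dom}
\int_0^1f(uv+z)f(u'v)\,\mathrm dv\le\kappa(u/u')
\end{equation}
for all coprime $u,u'\in\N$ and all $z\in\R$. Then, everywhere on $\T$ and uniformly in $f,\kappa,m$,
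\[
\E_{m-1}Y_m(f)^2\le(1+o(1))\,B\,\|\kappa\|_{q'}+N^{-2}.
\]
\end{lem}
\begin{proof}
We repeatedly use that a positive rational $r\ne1$ of height at most $D$ satisfies $|\log r|\ge1/(2D)$. For $k,l\in\Delta_m$, write $k\sim l$ if there is a rational $r_{kl}$ of height at most $d$ with
\[
|\log(n_k/n_l)-\log r_{kl}|\le2\theta.
\]
Such an $r_{kl}$ is unique, and $r_{kk}=1$, $r_{lk}=1/r_{kl}$. Let $A$ be the symmetric matrix with $A_{kl}=\kappa(r_{kl})$ if $k\sim l$, and $A_{kl}=0$ otherwise.

\emph{Step 1: reduction to $A$.} Expand
\[
f(n_kx)f(n_lx)=\sum_{0<|j|,|j'|<d}\hat f(j)\overline{\hat f(j')}\,e\big((jn_k-j'n_l)x\big).
\]
If $|jn_k-j'n_l|<\theta\underline n_m$, then $j$ and $j'$ have the same sign, $k\sim l$, and $j'/j=r_{kl}$. By \eqref{eq:cond}, every term not satisfying these three conditions has conditional expectation of modulus at most $\theta$. If $k\sim l$ and $r_{kl}=u/u'$ in lowest terms, the terms with $j'/j=r_{kl}$ add up to
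\[
\sum_{h\ne0}\hat f(hu')\overline{\hat f(hu)}\,e\big(h(u'n_k-un_l)x\big).
\]
By \eqref{eq:pars}, this is the integral in \eqref{eq:dom} with $z=(u'n_k-un_l)x/u'$. It is therefore at most $A_{kl}$ for every $x$. Consequently,
\[
\E_{m-1}T_m(f)^2\le\sum_{k,l}A_{kl}+O(B^2d^2\theta)\le B\|A\|+N^{-2},
\]
where $\|A\|$ is the spectral norm.

\emph{Step 2: locally, the relations are exact.} Let $R=\lceil\log^2N\rceil$ and fix $k_0\in\Delta_m$. Let $\mathcal B$ be the ball of radius $R$ around $k_0$ in the graph defined by $\sim$. For $k\in\mathcal B$, multiply the labels $r$ along a shortest path from $k$ to $k_0$. This gives a rational $a_k$ of height at most $d^R$ with
\[
|\log(n_k/n_{k_0})-\log a_k|\le2R\theta.
\]
If $k,l\in\mathcal B$ and $k\sim l$, then $a_k/(a_lr_{kl})$ has height at most $d^{2R+1}=\exp(O(\log^3N))$. Its logarithm has modulus at most $(4R+2)\theta$. By the choice of $\theta$, it follows that $r_{kl}=a_k/a_l$.

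Furthermore, $a_k/a_l\ge qe^{-4R\theta}\ge q'$ for all $k>l$ in $\mathcal B$. The restriction $A_{\mathcal B}$ of $A$ to $\mathcal B$ is non-negative and entrywise at most $(\kappa(a_k/a_l))$. Hence $\|A_{\mathcal B}\|\le\|\kappa\|_{q'}$.

\emph{Step 3: from local to global.} A closed walk of length $2R$ starting at $k_0$ stays in $\mathcal B$. Thus $(A^{2R})_{k_0k_0}=(A_{\mathcal B}^{2R})_{k_0k_0}\le\|\kappa\|_{q'}^{2R}$. Summing over $k_0$ gives
\[
\|A\|^{2R}\le\operatorname{tr}A^{2R}\le N\|\kappa\|_{q'}^{2R}.
\]
The claim follows since $N^{1/(2R)}\to1$.
\end{proof}

\subsection{A maximal inequality for the discrepancy}

\begin{prop}\label{prop:max}
Let $\omega\in(0,1)$. In the setting of the previous subsection, for $N\ge N_0(\alpha,\omega)$,
\[
\PP\Big[\max_{n\le N}nD_n>\big((1+\omega)\Gamma(q')+\omega\ell\big)\phi(N)\Big]\le2(\log N)^{-1-\omega}.
\]
\end{prop}
\begin{proof}
Write $\Gamma=\Gamma(q')$. By \eqref{eq:rows} and Proposition~\ref{prop:gcd}, $1/2\le\Gamma\ll\ell$. Put
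\[
i_0=\lceil\ell(\log\log N)^{1/4}\rceil,\qquad J=2^{i_0},\qquad h_i=\psi*(K_{2^{i+1}}-K_{2^i}).
\]
Then $J<d$ and
\[
I_{s,t}*K_d=I_{s,t}*K_J+\sum_{i_0\le i<i_1}\big(h_i(\cdot-t)-h_i(\cdot-s)\big),
\]
and all functions appearing here are admissible. Together with \eqref{eq:approx}, this shows that for all $n\le N$ and all $s,t$,
\begin{equation}\label{eq:split}
S_n(I_{s,t}*K_d)\le G_1+G_2+2G_3+O(B),
\end{equation}
where, with maxima over $0\le M\le M_0$,
\begin{align*}
G_1&=\sum_{0<|j|<d}\frac1{|j|}\max_M\Big|\sum_{m\le M}\sum_{k\in\Delta_m'}e(jn_kx)\Big|,\\
G_2&=\max_M\,\sup_{s,t}\sum_{m\le M}Y_m(I_{s,t}*K_J),\\
G_3&=\sum_{i_0\le i<i_1}\max_M\,\sup_t\Big|\sum_{m\le M}Y_m(h_i(\cdot-t))\Big|.
\end{align*}

\emph{The buffers.} The Rademacher--Menshov inequality gives $\|G_1\|_2\ll\sqrt{Nb/B}\,\log^2N$. Hence $G_1\le\sqrt N$ outside a set of measure $O(N^{-c})$, for some $c=c(\alpha)>0$.

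\emph{The low frequencies.} Let $\mathcal H$ be the space of real trigonometric polynomials with mean zero and degree less than $J$. We give it the Hilbert norm $\|f\|_{\mathcal H}^2=\sum_j|j||\hat f(j)|^2$. Let $\mathcal E\subset\mathcal H$ be the closed convex hull of the functions $I_{s,t}*K_J$. It contains $0$, and every $f\in\mathcal E$ satisfies $\|f\|_\infty\le1$ and $\|f\|_{\mathcal H}^2\ll\log J$.

The function $I_{s,t}*K_J$ is an average of translates of $I_{s,t}$. By Lemma~\ref{lem:cov}, it satisfies \eqref{eq:dom} with $\kappa=\kappa_{\{t-s\}}$. Lemma~\ref{lem:var} and convexity therefore give
\begin{equation}\label{eq:hull}
\E_{m-1}Y_m(f)^2\le(1+o(1))\Gamma^2B\qquad\text{for all }f\in\mathcal E.
\end{equation}

For each $x$, identify the linear functional $Y_m$ with a vector in $\mathcal H$. Its squared norm is
\[
W_m=\sum_{0<|j|<J}\frac{|Y_m(e_j)|^2}{|j|}.
\]
We have $W_m\ll B^2\log J$, and $\E_{m-1}W_m\ll B\log J$ by \eqref{eq:single}. Thus $\sum_m(W_m-\E_{m-1}W_m)$ has variance $O(NB^2\log^2J)$. By Chebyshev's inequality,
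\begin{equation}\label{eq:W}
\sum_{m\le M_0}W_m\ll N\log J
\end{equation}
outside a set of measure $O(B^2/N)$.

Now let $\tau=N^{-1/2}$ and $g_1=0$, and let $g_{m+1}$ be the point of $\mathcal E$ nearest to $g_m+\tau Y_m$. Then $g_m$ is $\F_{m-1}$-measurable. Projection onto $\mathcal E$ does not increase the distance to any $f\in\mathcal E$, so
\[
\|g_{m+1}-f\|_{\mathcal H}^2\le\|g_m-f\|_{\mathcal H}^2+2\tau Y_m(g_m-f)+\tau^2W_m.
\]
Summing over $m\le M$, we obtain for all $f\in\mathcal E$ and all $M$ simultaneously
\begin{equation}\label{eq:regret}
\sum_{m\le M}Y_m(f)\le\sum_{m\le M}Y_m(g_m)+\frac{\|f\|_{\mathcal H}^2}{2\tau}+\frac\tau2\sum_{m\le M_0}W_m.
\end{equation}
When \eqref{eq:W} holds, the last two terms are $O(\sqrt N\log J)=o(\ell\phi(N))$.

Since $g_m$ is constant on the atoms of $\F_{m-1}$, the $Y_m(g_m)$ are martingale differences. They are bounded by $2B$, and by \eqref{eq:hull} their conditional variances sum to at most $(1+o(1))\Gamma^2N$. As $B\phi(N)=o(N)$, Proposition~\ref{prop:freedman} gives
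\[
\PP\Big[\max_M\sum_{m\le M}Y_m(g_m)\ge(1+\omega)\Gamma\phi(N)\Big]\le(\log N)^{-(1+\omega)^2+o(1)}\le(\log N)^{-1-\omega}.
\]
Outside the two exceptional sets, \eqref{eq:regret} yields $G_2\le(1+\omega)\Gamma\phi(N)+o(\ell\phi(N))$.

\emph{The high frequencies.} We have
\[
|\widehat{h_i}(j)|\le|j|^{-1}\min\{1,2^{-i}|j|\}\le2^{-i\eta}|j|^{\eta-1}.
\]
By \eqref{eq:pars}, every translate of $h_i$ satisfies \eqref{eq:dom} with $\kappa=C2^{-2i\eta}\kappa^*$, where $C$ is absolute. By Lemma~\ref{lem:var} and Proposition~\ref{prop:gcd}, the conditional variances of the $Y_m(h_i(\cdot-t))$ sum to $O(2^{-2i\eta}\ell^2N)$.

Put $\lambda_i=i+\log\log N$. For fixed $i$ and $t$, Proposition~\ref{prop:freedman} shows that
\begin{equation}\label{eq:high}
\max_M\Big|\sum_{m\le M}Y_m(h_i(\cdot-t))\Big|\ll2^{-i\eta}\ell\sqrt{N\lambda_i}+B\lambda_i
\end{equation}
outside a set of measure $2e^{-3\lambda_i}$. The sum on the left is a trigonometric polynomial in $t$ of degree less than $2^{i+1}$. By Bernstein's inequality, its supremum is at most twice its maximum over $2^{i+5}$ equally spaced points. Hence \eqref{eq:high} holds for all $i$ and $t$ outside a set of measure
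\[
\ll\sum_i2^ie^{-3\lambda_i}\ll(\log N)^{-3}.
\]
Since $i_0\eta\ge(\log\log N)^{1/4}$ and $1/\eta\ll\log\log N$, we have
\[
\sum_{i\ge i_0}2^{-i\eta}\sqrt{\lambda_i}\ll2^{-i_0\eta/2}(\log\log N)^{3/2}=o(1).
\]
Outside this set, therefore, $G_3=o(\ell\sqrt N)+O(B\log^2N)=o(\ell\phi(N))$.

Inserting the three estimates into \eqref{eq:split} and applying Lemma~\ref{lem:smooth} proves the proposition.
\end{proof}

\subsection{The extremal sequences}
The lower bounds use the odd part of G\'al's example \cite{Ga}.

\begin{lem}\label{lem:gal}
For $L\ge L_0$ and $\ell=\log\log L$, there is an integer $\Pi(L)\le L$ whose set of divisors $\A(L)$ satisfies
\[
\Big(\frac1{\#\A(L)}\int_0^1\Big(\sum_{a\in\A(L)}I_{0,1/2}(av)\Big)^2\mathrm dv\Big)^{1/2}=c_0\ell+O(\log\ell).
\]
\end{lem}
\begin{proof}
Let $z=\ell^{-3}\log L$, $h=\lceil\ell^2\rceil$ and $\Pi(L)=\prod_{2<p\le z}p^h$. Then $\log\Pi(L)\le2hz\le\log L$. For odd coprime $u,u'$ we have $\kappa_{1/2}(u/u')=1/(4uu')$. By Lemma~\ref{lem:cov}, the square of the left-hand side is
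\[
\frac14\prod_{2<p\le z}\frac1{h+1}\sum_{0\le i,i'\le h}p^{-|i-i'|}=\frac14\prod_{2<p\le z}\Big(\frac{p+1}{p-1}+O\Big(\frac1{hp}\Big)\Big).
\]
The omitted factor $\frac{p+1}{p-1}$ at $p=2$ equals $3$. So by \eqref{eq:mertens} this is
\[
\frac1{12}\cdot\frac6{\pi^2}\,e^{2\gamma}\log^2z\,\big(1+O(1/\ell)\big)=c_0^2\log^2z\,\big(1+O(1/\ell)\big).
\]
It remains to note that $\log z=\ell-3\log\ell$.
\end{proof}

For $1\le L<L_0$ we put $\Pi(L)=1$ and $\A(L)=\{1\}$.

Let $(\eps_k)\subseteq(0,1]$ be non-increasing, possibly constant. We build a sequence out of consecutive clusters, starting with $Q_1=1$. If the $\nu$-th cluster starts at the index $k_\nu$, let $\Pi_\nu=\Pi(1/\eps_{k_\nu})$ and $\A_\nu=\A(1/\eps_{k_\nu})$. The cluster consists of the numbers $aQ_\nu$, $a\in\A_\nu$, in increasing order, and we set $Q_{\nu+1}=2\Pi_\nu Q_\nu$. Within the cluster, consecutive ratios are at least $1+1/\Pi_\nu\ge1+\eps_{k_\nu}$. Between clusters the ratio is $2$. Hence \eqref{eq:gap} holds.

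The sum over the $\nu$-th cluster,
\begin{equation}\label{eq:xi}
\xi_\nu(x)=\sum_{a\in\A_\nu}I_{0,1/2}(aQ_\nu x),
\end{equation}
depends only on $\lfloor2\Pi_\nu\{Q_\nu x\}\rfloor$. This is the $\nu$-th digit of $x$ in the Cantor expansion with bases $2\Pi_1,2\Pi_2,\ldots$ The $\xi_\nu$ are therefore independent. They are centred, and $|\xi_\nu|\le\#\A_\nu\le1/\eps_{k_\nu}$. With $N_\nu=k_{\nu+1}-1$ we have
\begin{equation}\label{eq:lower}
N_\nu D^*_{N_\nu}\ge|\xi_1+\ldots+\xi_\nu|.
\end{equation}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Write $\ell_N=\log\log(1/\eps_N)$ for large $N$.

(i) After increasing $\alpha$ slightly, we have $\eps_N\ge N^{-\alpha}$ for large $N$. Fix $\omega\in(0,1)$ and apply Proposition~\ref{prop:max} with $N=\lfloor(1+\omega)^i\rfloor$ and $q=1+\eps_N$. Then $\ell\sim\ell_N$, and Proposition~\ref{prop:gcd} gives $\Gamma(q')\le(c_0+o(1))\ell_N$. The exceptional probabilities are $O(i^{-1-\omega})$, so the Borel--Cantelli lemma applies. By Assumption~\ref{ass}, $\ell_N\phi(N)$ changes by a factor of at most $1+\omega+o(1)$ between consecutive values of $i$. Hence
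\[
\limsup_{N\to\infty}\frac{ND_N}{\ell_N\phi(N)}\le(1+\omega)\big((1+\omega)c_0+\omega\big)\qquad\text{a.e.}
\]
Let $\omega\to0$ and note that $\sqrt2\,c_0=e^\gamma/\pi$.

(ii) Take the sequence constructed above. We have $\#\A_\nu\ll k_\nu^\alpha$, so $k_{\nu+1}\sim k_\nu$. Since $\ell_N$ is monotone and $\ell_{2N}\sim\ell_N$, Lemma~\ref{lem:gal} gives
\[
V_\nu=\sum_{\mu\le\nu}\E\xi_\mu^2\sim c_0^2N_\nu\ell_{N_\nu}^2.
\]
In particular, $\log\log V_\nu\sim\log\log N_\nu$. As $|\xi_\nu|\ll N_\nu^\alpha$ with $\alpha<1/2$, Kolmogorov's LIL applies. By \eqref{eq:lower},
\[
\limsup_{N\to\infty}\frac{ND_N^*}{\ell_N\phi(N)}\ge c_0\qquad\text{a.e.}
\]
Together with (i) and $D_N^*\le D_N$, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:had}]
Fix $1<q_1<q$. We apply Proposition~\ref{prop:max} with $\alpha=1/4$ along $N=\lfloor(1+\omega)^i\rfloor$. Now $\ell$ is constant, and $q'\ge q_1$ for large $N$. The Borel--Cantelli lemma and $\omega\to0$ give
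\[
C(q)\le\Gamma(q_1).
\]
Letting $q_1\uparrow q$ in \eqref{eq:rows} proves the inequality in (ii). For odd integers $q\ge3$ it is attained by $n_k=q^k$, by \cite{Fu}.

Taking $q_1=(1+q)/2$ and using Proposition~\ref{prop:gcd} proves the upper bound in (i). For the lower bound, use the construction above with $\eps_k=q-1$ for all $k$. The $\xi_\nu$ are then independent, bounded and identically distributed. Kolmogorov's LIL, \eqref{eq:lower} and Lemma~\ref{lem:gal} with $L=1/(q-1)$ give
\[
C(q)\ge c_0\log\log\frac1{q-1}+O\Big(\log\log\log\frac1{q-1}\Big).\qedhere
\]
\end{proof}

\begin{rem}\label{rem:half}
The following example, in the spirit of \cite{BP}, shows that the threshold $\alpha=1/2$ cannot be raised. In the construction above take
\[
H_\nu=\lceil\nu\log(\nu+1)\rceil,\qquad\A_\nu=\{1,\ldots,H_\nu\},\qquad\Pi_\nu=H_\nu!\,.
\]
For large $\nu$, the indices $k$ of the $\nu$-th cluster satisfy $H_\nu\asymp\sqrt{k\log k}$. Hence $n_{k+1}/n_k\ge1+ck^{-\alpha}$ for every $\alpha>1/2$ and a suitable $c>0$. The events $\{Q_\nu x\}<1/(2H_\nu)$ are independent, and their probabilities have a divergent sum. On the $\nu$-th event, the sum \eqref{eq:xi} equals $H_\nu/2$. By the second Borel--Cantelli lemma and \eqref{eq:lower},
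\[
\limsup_{N\to\infty}\frac{ND_N^*}{\sqrt{N\log N}}>0\qquad\text{a.e.}
\]
\end{rem}

\end{document}
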